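# The spectrum of $\Delta^{-1}\nabla\cdot(K\nabla)$ for measurable tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gergelits, Nielsen and Strakoš proved that, for a continuous symmetric tensor $K$ on a planar domain, the spectrum of $\Delta^{-1}\nabla\cdot(K\nabla)$ is the convex hull of the pointwise eigenvalues of $K$. We remove the continuity assumption. In every dimension $d\ge2$, the formula holds whenever the essential union of the pointwise eigenvalue intervals is connected. It also holds for a generic spatial arrangement of any prescribed values. In the plane we determine exactly which numbers lie in the spectrum for every arrangement: the eigenvalue intervals and at most one further, explicit point. In particular, $\nabla\cdot(\sigma\nabla)$ with measurable nonconstant $\sigma=\pm1$ is never Fredholm on a bounded planar domain. Nothing is assumed about the interface.

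## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a nonempty connected open set. Let $\mathcal G$ be a closed subspace of $L^2(\Omega;\mathbb R^d)$ that consists of gradients of $H^1_{\rm loc}$ functions and contains $\nabla C_c^\infty(\Omega)$. Let $P$ be the orthogonal projection onto $\mathcal G$. For a bounded measurable real symmetric tensor $K$, put
$$T_K=PK|_{\mathcal G}.$$
This operator is bounded and self-adjoint. If $\Omega$ is bounded and Lipschitz and $\mathcal G=\nabla H_0^1(\Omega)$, then $u\mapsto\nabla u$ is a unitary equivalence between the preconditioned operator $\mathcal L^{-1}\mathcal A$ of [6] and $T_K$. Other choices of $\mathcal G$ give Neumann, mixed or periodic conditions.

For a nonempty compact set $\mathcal K$ of symmetric matrices, define
$$\Sigma(\mathcal K)=\bigcup_{M\in\mathcal K}[\lambda_{\min}(M),\lambda_{\max}(M)],\qquad \Lambda(\mathcal K)=\operatorname{conv}\Sigma(\mathcal K).$$
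Both sets are compact. We call $K$ an *arrangement* of $\mathcal K$ if its essential range is $\mathcal K$. The formula under study is
$$\operatorname{sp}T_K=\Lambda(\mathcal K).\tag{F}$$

### Previous results

Extending the scalar results of Nielsen, Tveito and Hackbusch [11], Gergelits, Nielsen and Strakoš [6] proved (F) for bounded Lipschitz $\Omega\subset\mathbb R^2$ and $K\in C(\overline\Omega)$; see also [10]. Pultarová [13] treated continuous tensors for $d=3$, indicated the extension to higher dimensions, and asked what happens for piecewise constant $K$. These papers use a zero extension of local eigenfunctions. Bulíček, Nielsen and Strakoš [4] recently showed that this step is invalid, and repaired it in the plane with a Weyl sequence. For discontinuous $K$, the spectral inclusions in these works require points of continuity.

For two-phase coefficients, the question is one about the sign-changing operator $\nabla\cdot((K-\lambda I)\nabla)$. The critical role of the contrast $-1$ is well known for smooth and polygonal interfaces [2, 5, 12]. For piecewise $C^1$ tensors and $C^2$ interfaces, Nguyen [9] proved well-posedness under a complementing condition. In the plane, that condition says that the determinants on the two sides differ. Laminates [1, 15] and self-similar chains of inclusions [14] have also been analysed. All these results use the geometry of the interface.

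### New results

**Theorem 1.** *Let $d\ge2$ and let $K$ be any arrangement of $\mathcal K$. Then*
$$\Sigma(\mathcal K)\subset\operatorname{sp}_{\rm ess}T_K\subset\operatorname{sp}T_K\subset\Lambda(\mathcal K).$$
*Thus (F) holds, and the whole spectrum is essential, whenever $\Sigma(\mathcal K)$ is an interval. This is the case if some function $f$ with $\lambda_{\min}(K)\le f\le\lambda_{\max}(K)$ a.e. is locally in $\mathrm{VMO}$, or locally in $W^{1,1}$.*

For example, it suffices that one diagonal entry, one eigenvalue, or the trace of $K$ be continuous in $\Omega$.

The main result concerns the gaps of $\Sigma(\mathcal K)$. For $d=2$ define
$$\Gamma(\mathcal K)=\{\lambda\in\Lambda(\mathcal K)\setminus\Sigma(\mathcal K):\ \det(M-\lambda I)\text{ is the same for all }M\in\mathcal K\}.$$
This set has at most one point. Indeed, two points would force $\operatorname{tr}M$ to be constant on $\mathcal K$. All the eigenvalue intervals would then contain $\frac12\operatorname{tr}M$, and there would be no gap.

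Let $\mathcal K(x_0)$ denote the intersection, over $r>0$, of the essential ranges of $K$ on $\Omega\cap B(x_0,r)$.

**Theorem 2.** *Let $d=2$. For every $\Omega$, $\mathcal G$ and $\mathcal K$,*
$$\bigcap_K\operatorname{sp}T_K=\bigcap_K\operatorname{sp}_{\rm ess}T_K=\Sigma(\mathcal K)\cup\Gamma(\mathcal K),$$
*where $K$ runs over all arrangements of $\mathcal K$. Moreover, $\Gamma(\mathcal K(x_0))\subset\operatorname{sp}_{\rm ess}T_K$ for every $K$ and every $x_0\in\Omega$.*

**Corollary 3.**

(a) *Suppose that $d=2$, or that $d\geq 2$ and $\mathcal K$ consists of multiples of $I$. Then (F) holds for every arrangement of $\mathcal K$ if and only if $\Sigma(\mathcal K)$ is an interval.*

(b) *Let $d=2$ and let $E\subset\Omega$ be measurable. Let $K=K_+$ on $E$ and $K=K_-$ on $\Omega\setminus E$, with $K_\pm$ bounded and continuous on $\Omega$. Suppose that every disc about $x_0\in\Omega$ meets both sets in positive measure, and that $\lambda_{\max}(K_-(x_0))<\lambda_{\min}(K_+(x_0))$. Then*
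$$\frac{\det K_+(x_0)-\det K_-(x_0)}{\operatorname{tr}K_+(x_0)-\operatorname{tr}K_-(x_0)}\in\operatorname{sp}_{\rm ess}T_K .$$

For a planar scalar coefficient with two values $a<b$, the points common to all the spectra are therefore exactly $a$, $\frac{a+b}2$ and $b$. Taking $a=-1$, $b=1$ gives the non-Fredholm statement in the abstract. It covers nowhere flat fractal interfaces, and phases that both meet every disc in positive measure. The usual construction of surface waves along a nearly flat piece of interface is unavailable in those cases.

The upper bound in Theorem 1 is also optimal, for every $\mathcal K$.

**Theorem 4.** *Let $d\ge2$. Let $X$ be the complete metric space of measurable maps $\Omega\to\mathcal K$, with metric $\int_\Omega|K-K'|e^{-|x|}dx$. A residual set of $K\in X$ consists of arrangements of $\mathcal K$ with $\operatorname{sp}T_K=\operatorname{sp}_{\rm ess}T_K=\Lambda(\mathcal K)$.*

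In the plane, Theorems 2 and 4 give the best possible inner and outer bounds for the spectrum in terms of the values of $K$. For $d\ge3$ and disconnected $\Sigma(\mathcal K)$, we do not determine the best inner bound.

## 2. Localization and proof of Theorem 1

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^d;\mathbb R^d)$ onto gradients. It is the Fourier multiplier $\zeta\zeta^T/|\zeta|^2$ and is bounded on $L^r$ for $1<r<\infty$. Fields are extended by zero, and real operators are complexified when convenient.

Call a bounded symmetric tensor $S$ *stable* on a ball $B$ if, for some $c>0$,
$$\|\Pi(S\nabla u)\|_2\ge c\|\nabla u\|_2\qquad\text{for all }u\in H^1_0(B).\tag{1}$$
Stability passes to smaller balls with the same $c$. It survives perturbations of $S$ of $L^\infty$ norm less than $c$.

**Lemma 5.**

(a) *If $2B\Subset\Omega$ and $F\in L^2$ vanishes outside $B$, then $\|PF\|_2\le C_d\|\Pi F\|_2$.*

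(b) *If $\lambda\in\mathbb R\setminus\operatorname{sp}_{\rm ess}T_K$, then every $x_0\in\Omega$ is the centre of a ball on which $K-\lambda I$ is stable.*

(c) *If $F\in L^2(\mathbb R^d;\mathbb C^d)$ and $\xi\in\mathbb R^d$ is a unit vector, then $\|\Pi(e^{it\xi\cdot x}F)\|_2\to\|\xi\cdot F\|_2$ as $t\to\infty$.*

*Proof.* (a) Given $\nabla v\in\mathcal G$, let $\varphi=\eta(v-v_{2B})$. Here $v_{2B}$ is the mean of $v$ on $2B$, and $\eta\in C_c^\infty(2B)$ is a standard cutoff equal to $1$ on $B$. Poincaré's inequality gives $\|\nabla\varphi\|_2\le C_d\|\nabla v\|_2$. Also $\int F\cdot\nabla v=\int\Pi F\cdot\nabla\varphi$, and (a) follows.

(b) Otherwise there are $u_n\in H_0^1(B(x_0,1/n))$ with $\|\nabla u_n\|_2=1$ and $\Pi((K-\lambda I)\nabla u_n)\to0$. The supports shrink, so $\nabla u_n\rightharpoonup0$. By (a), this is a singular Weyl sequence for $T_K-\lambda$.

(c) For fixed $\zeta$, the symbol of $\Pi$ at $\zeta+t\xi$ tends to $\xi\xi^T$. Apply Plancherel's theorem and dominated convergence. ∎

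*Proof of Theorem 1.* The numerical range of $T_K$ lies in $\Lambda(\mathcal K)$, which gives the last inclusion.

For the first inclusion we use localized plane waves, as [4] does for locally constant tensors. Let $x_0$ be a Lebesgue point of $K$, and let $\lambda$ lie between the extreme eigenvalues of $K(x_0)$. Put $S=K-\lambda I$ and choose a unit vector $\xi$ with $S(x_0)\xi\cdot\xi=0$.

Suppose $\lambda\notin\operatorname{sp}_{\rm ess}T_K$. Then (1) holds on a ball $B$ about $x_0$. Insert $u=(it)^{-1}\varphi e^{it\xi\cdot x}$ with $\varphi\in C_c^\infty(B)$, and let $t\to\infty$. Lemma 5(c) gives
$$\|\varphi\,S\xi\cdot\xi\|_2\ge c\|\varphi\|_2 .$$
Hence $|S\xi\cdot\xi|\ge c$ a.e. in $B$. This is impossible, because $x_0$ is a Lebesgue point and $S(x_0)\xi\cdot\xi=0$. The values of $K$ at Lebesgue points approximate every element of $\mathcal K$, and the essential spectrum is closed. So it contains $\Sigma(\mathcal K)$.

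Finally, suppose that $f$ is as in the theorem and that $\Sigma(\mathcal K)$ has a gap $(\alpha,\beta)$. Then $E=\{K\ge\beta I\}$ and $\{K\le\alpha I\}$ have positive measure and partition $\Omega$ up to a null set. Thus $1_E$ is a Lipschitz function of $f$, and so it is locally in $W^{1,1}$ or in VMO.

In the first case $\nabla1_E=0$, since gradients vanish a.e. on level sets. In the second case we argue as in [3]. The mean $\theta(x,r)$ of $1_E$ on $B(x,r)$ is continuous in $(x,r)$, and $\theta(1-\theta)\to0$ locally uniformly as $r\to0$. So $\theta-\frac12$ has a fixed sign for $x$ in a small ball and all small $r$. In both cases $1_E$ is locally a.e. constant. This contradicts the connectedness of $\Omega$. ∎

## 3. A rigidity theorem in the plane

A symmetric $2\times2$ matrix of determinant $1$ is either positive or negative definite. The core of the paper is the following statement.

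**Proposition 6.** *Let $S$ be bounded, measurable, symmetric and stable on a disc $B\subset\mathbb R^2$, with $\det S=1$ a.e. Then either $S>0$ a.e. in $B$, or $S<0$ a.e. in $B$.*

The idea is that solutions of $\nabla\cdot S\nabla u=0$, paired with their conjugate functions, form an algebra. Applying the stability estimate to high powers gives a maximum principle, even though $S$ may change sign. Each Green function then tends to $+\infty$ or to $-\infty$ at its pole. This sign is locally constant, and it determines the sign of $S$ almost everywhere.

Three ingredients are classical: conjugate functions, as in Keller's duality [7]; extrapolation from $L^2$ to nearby $L^p$, as in Meyers [8]; and Landau's trick of taking $n$th roots to prove a maximum principle.

*Proof.* Extend $S$ by zero outside $B$. Constants may depend on $S$ and $B$.

**Step 1: $L^r$ theory.** Let $Q$ be the orthogonal projection of $L^2(\mathbb R^2;\mathbb R^2)$ onto $\nabla H_0^1(B)$. By the $W^{1,r}$ estimates for the Dirichlet Laplacian in a disc, $Q$ extends to a bounded projection of $L^r$ onto $\nabla W_0^{1,r}(B)$ for $1<r<\infty$. Hence
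$$H=QS\Pi SQ+(I-Q)$$
is bounded on all these spaces. On $L^2$ it is self-adjoint, and (1) gives
$$\langle HF,F\rangle=\|\Pi SQF\|_2^2+\|(I-Q)F\|_2^2\ge\min(c^2,1)\|F\|_2^2 .$$
So $\|I-\alpha H\|_{L^2\to L^2}<1$ for some $\alpha>0$. By Riesz–Thorin interpolation there is $p\in(2,4]$ such that, with $q=p/(p-1)$, we have $\|I-\alpha H\|_{L^r\to L^r}<1$ for all $r\in[q,p]$. The same Neumann series therefore defines $H^{-1}$ on each of these $L^r$.

Put $R=\Pi SQH^{-1}$. It is bounded on $L^r$ for $r\in[q,p]$, its values are gradients, and $QSR=QHH^{-1}=Q$. Consequently
$$\nabla\cdot(S\,RF)=\nabla\cdot F\quad\text{in }B.\tag{2}$$

Let $J(a,b)=(-b,a)$. Since $SJS=(\det S)J=J$ in $B$, we have $(JS)^2=-I$ there. For complex-valued $g$ define
$$\mathcal Dg=\nabla g-iJS\nabla g .$$
This operator is complex linear and obeys the product rule. For $g=u+iv$ with $u,v$ real,
$$\mathcal Dg=JSW+iW,\qquad W=\nabla v-JS\nabla u .$$

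We claim that, for $r\in\{2,p\}$,
$$g\in W_0^{1,q}(B),\ \ \mathcal Dg\in L^r\quad\Longrightarrow\quad\|\nabla g\|_r\le C\|\mathcal Dg\|_r .\tag{3}$$
Indeed, $JW=J\nabla v+S\nabla u$ and $\Pi J\nabla v=0$. Hence $H\nabla u=QS\Pi JW$, so $\nabla u=H^{-1}QS\Pi JW$. This bounds $\nabla u$ in $L^r$, and $\nabla v=W+JS\nabla u$ is then bounded too.

**Step 2: interior regularity.** Let $D\subset B$ be a disc of radius $s$, and let the real function $u\in W^{1,q}(D)$ solve $\nabla\cdot S\nabla u=0$. The field $JS\nabla u$ is curl-free, so it equals $\nabla v$ for some $v\in W^{1,q}(D)$. Let $g$ be $u+iv$ minus its mean on $D$. Then $\mathcal Dg=0$. Since $p\le4$, the Sobolev–Poincaré inequality gives
$$\|g\|_{L^p(D)}\le Cs^{1+2/p-2/q}\|\nabla u\|_{L^q(D)}.$$
Take $\eta\in C_c^\infty(D)$ with $\eta=1$ on $\frac12D$ and $|\nabla\eta|\le C/s$. Apply (3) to $\eta g$, noting that $\mathcal D(\eta g)=g\,\mathcal D\eta$. We obtain $g\in W^{1,p}(\frac12D)$ and, by Morrey's inequality,
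$$|u(x)-u(x')|\le C\Big(\frac{|x-x'|}s\Big)^{1-2/p}s^{1-2/q}\|\nabla u\|_{L^q(D)},\qquad x,x'\in\tfrac12D.\tag{4}$$

**Step 3: Green functions.** For $y\in B$ let
$$F_y(x)=\frac{x-y}{2\pi|x-y|^2}\,1_B(x).$$
Since $q<2$, the map $y\mapsto F_y$ is continuous into $L^q$. Choose $G_y\in W^{1,q}_{\rm loc}(\mathbb R^2)$ with $\nabla G_y=RF_y$. By (2),
$$\nabla\cdot S\nabla G_y=\delta_y\quad\text{in }B.$$
By Step 2, $G_y$ is continuous on $B\setminus\{y\}$.

Split $F_y$ into its parts inside and outside $B(y,s)$. The first has $L^q$ norm at most $Cs^{2/q-1}$, and the second has $L^p$ norm at most $Cs^{2/p-1}$. The bounds for $R$ and Hölder's inequality give
$$\|\nabla G_y\|_{L^q(B(y,s))}\le Cs^{2/q-1}\qquad\text{for all }s>0.\tag{5}$$
Cover $\partial B(y,s)$ by a fixed number of discs of radius $s/4$ centred on it, and apply (4) to their doubles. With (5), this yields
$$\operatorname*{osc}_{\partial B(y,s)}G_y\le C\qquad\text{whenever }B(y,2s)\subset B.\tag{6}$$
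The same covering argument applies to $G_y-G_{y_0}$, whose gradient tends to $0$ in $L^q$ as $y\to y_0$. For every closed annulus $Z\subset B\setminus\{y_0\}$ it gives
$$\operatorname*{osc}_Z\,(G_y-G_{y_0})\to0\qquad\text{as }y\to y_0.\tag{7}$$

**Step 4: the maximum principle.** The field $S\nabla G_y-F_y$ is divergence-free in $B$. So $J(S\nabla G_y-F_y)=\nabla w$ for some real $w\in W^{1,q}(B)$. Identify $\mathbb R^2$ with $\mathbb C$ and set
$$h(x)=e^{2\pi(G_y(x)+iw(x))}\frac{x-y}{|x-y|},\qquad\text{so that } |h|=e^{2\pi G_y}.$$
Locally in $B\setminus\{y\}$ we have $h=e^{2\pi(G_y+iv)}$, where $v=w+\frac1{2\pi}\arg(x-y)$ satisfies $\nabla v=JS\nabla G_y$. By Step 2 and the chain rule, $h^n\in W^{1,p}_{\rm loc}(B\setminus\{y\})$ and $\mathcal D(h^n)=0$ for every $n\in\mathbb Z$. Thus (3) gives
$$\|\nabla(\eta h^n)\|_r\le C\|h^n\nabla\eta\|_r,\qquad \eta\in C_c^\infty(B\setminus\{y\}),\quad r\in\{2,p\},\tag{8}$$
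with $C$ independent of $n$ and $\eta$.

We claim that for every nonempty open $V\Subset B\setminus\{y\}$,
$$\min_{\partial V}G_y\le G_y\le\max_{\partial V}G_y\quad\text{in }V.\tag{9}$$
Let $m>\max_{\partial V}G_y$. The set $L=\{x\in V:G_y(x)\ge m\}$ is compact. Choose $\eta\in C_c^\infty(V)$ equal to $1$ near $L$. For $x\in L$ and $n\ge1$, Morrey's inequality and (8) give
$$e^{2\pi nG_y(x)}\le\|\eta h^n\|_\infty\le C\|\nabla\eta\|_p\,e^{2\pi nm}.$$
Take $n$th roots and let $n\to\infty$. Then $G_y\le m$ on $L$, and hence on $V$. This proves the upper bound in (9). Negative $n$ give the lower bound.

**Step 5: behaviour at the pole.** We show first that $G_y$ is unbounded near $y$. Suppose it is bounded on $B(y,2s)\setminus\{y\}$, where $B(y,2s)\Subset B$. Then $h$ and $1/h$ are bounded there.

By scale invariance in the plane, there are cutoffs $\eta_k\in C_c^\infty(B(y,2s)\setminus\{y\})$, equal to $1$ on $\{1/k<|x-y|<s\}$, with $\sup_k\|\nabla\eta_k\|_2<\infty$. Estimate (8) with $n=1$ and $r=2$ gives $\nabla h\in L^2(B(y,s)\setminus\{y\})$. Since $|\nabla h|\ge2\pi|h||\nabla G_y|$, we get $\nabla G_y\in L^2(B(y,s))$. Then $\delta_y\in H^{-1}(B(y,s))$, which is false.

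Suppose $G_y$ is unbounded above near $y$. By (6), there are radii $s_k\downarrow0$ with $\min_{\partial B(y,s_k)}G_y\to+\infty$. Applying (9) between consecutive circles shows that $G_y(x)\to+\infty$ as $x\to y$. Likewise, if $G_y$ is unbounded below near $y$, it tends to $-\infty$. So there is a unique sign $\varepsilon(y)\in\{\pm1\}$ with
$$\varepsilon(y)\,G_y(x)\to-\infty\qquad\text{as }x\to y.$$

This sign can be detected away from the pole. For $\kappa\in\{\pm1\}$ and discs $y\in D_1\Subset D_2\Subset B$,
$$\max_{\partial D_1}\kappa G_y<\min_{\partial D_2}\kappa G_y\quad\Longrightarrow\quad\varepsilon(y)=\kappa.\tag{10}$$
Indeed, otherwise $\kappa G_y\to+\infty$ at $y$. Then (9) on $D_2\setminus\overline{B(y,\rho)}$, with $\rho$ small, gives $\kappa G_y\ge\min_{\partial D_2}\kappa G_y$ on $\partial D_1$, a contradiction.

**Step 6: $\varepsilon$ is constant.** Fix $y_0\in B$ and $\kappa=\varepsilon(y_0)$. The strict inequality in (10) holds for $G_{y_0}$ and suitable discs centred at $y_0$. By (7), it holds for $G_y$, with the same discs, when $y$ is near $y_0$. So $\varepsilon$ is locally constant, and therefore constant on $B$.

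**Step 7: $\varepsilon$ is the sign of $S$.** Let $y$ be a Lebesgue point of $S$ with $\det S(y)=1$. Write $S(y)=\kappa A$ with $A>0$ and $\kappa=\pm1$. Put $u_s(z)=G_y(y+sz)-c_s$, where $c_s$ makes the mean on the unit disc zero. By (5),
$$\|\nabla u_s\|_{L^q(B(0,\rho))}\le C\rho^{2/q-1}\qquad\text{for all }\rho,s>0.\tag{11}$$
Along a sequence $s\to0$, the functions $u_s$ converge to some $u$, weakly in $W^{1,q}_{\rm loc}(\mathbb R^2)$ and strongly in $L^q_{\rm loc}$. By (4), they also converge locally uniformly on $\mathbb R^2\setminus\{0\}$.

Since $S$ is bounded and $y$ is a Lebesgue point, $S(y+s\,\cdot)\to\kappa A$ in $L^p_{\rm loc}$. Passing to the limit in the equation gives $\nabla\cdot(\kappa A\nabla u)=\delta_0$ in $\mathbb R^2$. Because $\det A=1$, the function
$$u(z)-\frac\kappa{2\pi}\log|A^{-1/2}z|$$
is an entire solution of the homogeneous constant-coefficient equation. By (11), the mean modulus of its gradient on $B(0,\rho)$ is $O(1/\rho)$. The mean value property, in the variable $A^{-1/2}z$, shows that it is constant.

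Hence $\max_{|z|=\rho}\kappa u<\min_{|z|=1}\kappa u$ for some small $\rho>0$. The same inequality holds for $u_s$ with some small $s$, and (10) gives $\varepsilon(y)=\kappa$. So the sign of $S$ equals the constant $\varepsilon$ almost everywhere. ∎

## 4. Proofs of Theorem 2 and Corollary 3

### 4.1. The additional point is always in the essential spectrum

Let $\lambda\in\Gamma(\mathcal K(x_0))$ and $S=K-\lambda I$. The matrices in $\mathcal K(x_0)-\lambda I$ are definite, both signs occur, and they have a common determinant $\delta>0$. In particular, each of the sets $\{S>0\}$ and $\{S<0\}$ meets every disc about $x_0$ in positive measure.

The essential ranges of $K$ on $B(x_0,r)$ are compact sets that decrease to $\mathcal K(x_0)$. So $\|\det S-\delta\|_{L^\infty(B(x_0,r))}\to0$ as $r\to0$. Near $x_0$ put $S_1=S/\sqrt{\det S}$. Then $\det S_1=1$ and
$$\|S-\sqrt\delta\,S_1\|_{L^\infty(B(x_0,r))}\to0.$$
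If $\lambda\notin\operatorname{sp}_{\rm ess}T_K$, then $S$ is stable near $x_0$ by Lemma 5(b). Hence $S_1$ is stable on a smaller disc, which contradicts Proposition 6. This proves the last assertion of Theorem 2.

Now let $\lambda\in\Gamma(\mathcal K)$. The sets $\{K>\lambda I\}$ and $\{K<\lambda I\}$ have positive measure and partition $\Omega$ up to a null set. By connectedness, there is $x_0\in\Omega$ such that every disc about $x_0$ meets both in positive measure. By compactness, $\mathcal K(x_0)-\lambda I$ contains definite matrices of both signs. Since $\mathcal K(x_0)\subset\mathcal K$, we have $\lambda\in\Gamma(\mathcal K(x_0))$. Together with Theorem 1, this gives
$$\Sigma(\mathcal K)\cup\Gamma(\mathcal K)\subset\operatorname{sp}_{\rm ess}T_K$$
for every arrangement $K$.

### 4.2. Every other point can be avoided

We use the $T$-coercivity argument of [2] in the following form. For a definite matrix $S$, let $|S|$ be whichever of $\pm S$ is positive.

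**Lemma 7.** *Let $S$ be bounded and uniformly definite, with opposite signs on the two parts of a measurable partition $\Omega=\Omega_1\cup\Omega_2$. Put $e_j(u)=\int_{\Omega_j}|S|\nabla u\cdot\nabla u$, and let $0<\gamma<1$. Suppose that for each $\nabla u\in\mathcal G$ there is $\nabla\tilde u\in\mathcal G$ with $\nabla\tilde u=\nabla u$ on $\Omega_1$ and $e_2(\tilde u)\le\gamma^2e_1(u)$. Then $T_S$ is invertible.*

*Proof.* For $v=2\tilde u-u$ we have $\|\nabla v\|_2\le C\|\nabla u\|_2$ and
$$\Big|\int_\Omega S\nabla u\cdot\nabla v\Big|\ge e_1(u)+e_2(u)-2\gamma\sqrt{e_1(u)e_2(u)}\ge(1-\gamma)\big(e_1(u)+e_2(u)\big).$$
So the self-adjoint operator $T_S$ is bounded below, and hence invertible. ∎

Points outside $\Lambda(\mathcal K)$ lie in none of the spectra. Fix $\lambda\in\Lambda(\mathcal K)\setminus(\Sigma(\mathcal K)\cup\Gamma(\mathcal K))$. Then $\mathcal K-\lambda I=\mathcal S_+\cup\mathcal S_-$, where $\mathcal S_+$ and $\mathcal S_-$ are nonempty compact sets of positive and negative definite matrices, respectively. The determinant is not constant on their union. So there are $A\in\mathcal S_+$ and $-N\in\mathcal S_-$ with
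$$t:=\sqrt{\det N/\det A}\ne1 .$$
We construct an arrangement $S$ of $\mathcal S_+\cup\mathcal S_-$ for which $T_S$ is invertible. Fix $\tau\in(0,1)$ with $\tau^2>\min(t,1/t)$.

**Normalization.** A change of variables $x=x_0+Lz$ turns $(\Omega,\mathcal G)$ into another admissible pair. It replaces $S$ by $L^{-1}SL^{-T}$ up to a positive factor, and it preserves invertibility. Take $L$ to be a small multiple of $A^{1/2}O$, for a suitable orthogonal matrix $O$, and discard positive factors. We may then assume that
$$A=I,\qquad N=t\operatorname{diag}(a/b,\,b/a),\qquad a,b>0,\quad a+b=2,$$
and that $\Omega$ contains any prescribed bounded set.

**An ellipse.** Let $D=\{x_1^2/a^2+x_2^2/b^2<1\}$, and define $\varrho>1$ by $\tanh\log\varrho=\tau$. The map $z\mapsto z+\frac{a-b}{2z}$ sends $e^{i\theta}$ to $(a\cos\theta,b\sin\theta)$. It maps $\{1<|z|<\varrho\}$ conformally onto a ring $U=D'\setminus\overline D$, where $D'$ is a larger ellipse. We assume $D'\Subset\Omega$.

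For a trace $f(\theta)=u(a\cos\theta,b\sin\theta)=\sum f_ne^{in\theta}$, put $[f]=2\pi\sum|n||f_n|^2$. We need three facts.

1. The minimum of $\int_DN\nabla u\cdot\nabla u$ over functions with trace $f$ is $t[f]$. The minimizer $u_f$ satisfies $|\nabla u_f|^2\le C[f]$ on $\frac12D$.
2. Every $u\in H^1(U)$ with trace $f$ on $\partial D$ satisfies $\int_U|\nabla u|^2\ge\tau[f]$.
3. Some such $u$ equals the constant $f_0$ on $\partial D'$ and satisfies $\int_U|\nabla u|^2\le[f]/\tau$.

For the first, use the variables $(x_1/a,x_2/b)$. They turn the integral into $t$ times the Dirichlet integral on the unit disc. For the other two, use conformal invariance and separate variables on the annulus. The least energy of the mode $n\ne0$ is $2\pi|n||f_n|^2$ multiplied by $\tanh(|n|\log\varrho)$ for free outer values, and by $\coth(|n|\log\varrho)$ for zero outer values.

**The arrangement.** Start with $S=-N$ in $D$ and $S=I$ in $\Omega\setminus D$. Place a dense sequence of values from $\mathcal S_+$ on disjoint discs in $\Omega\setminus\overline{D'}$. Place a dense sequence from $\mathcal S_-$ on disjoint discs inside a disc $\omega\subset\frac12D$. The essential range of $S$ is then $\mathcal S_+\cup\mathcal S_-$.

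By fact 1, we can take $\omega$ so small that, for all $f$,
$$\int_D|S|\nabla u_f\cdot\nabla u_f\le \frac{t[f]}{\tau},\qquad\int_D|S|^{-1}N\nabla u_f\cdot N\nabla u_f\le \frac{t[f]}{\tau}.\tag{12}$$
Every $u\in H^1(D)$ with trace $f$ satisfies $\int_DN\nabla u_f\cdot\nabla u=t[f]$. The Cauchy–Schwarz inequality and the second bound in (12) therefore give
$$\int_D|S|\nabla u\cdot\nabla u\ge\tau t[f].\tag{13}$$

If $t<1$, take $\Omega_1=\Omega\setminus D$, and obtain $\tilde u$ by replacing $u$ with $u_f$ in $D$. Then $\tilde u-u\in H_0^1(D)$, so $\nabla\tilde u\in\mathcal G$. By fact 2 and (12), Lemma 7 applies with $\gamma^2=t/\tau^2<1$.

If $t>1$, take $\Omega_1=D$. Let $\tilde u$ equal $u$ in $D$, the function from fact 3 in $U$, and $f_0$ outside $D'$. Then $\tilde u-f_0\in H^1_0(D')$, so $\nabla\tilde u\in\mathcal G$. By (13), Lemma 7 applies with $\gamma^2=1/(t\tau^2)<1$.

In the original variables, $K=S+\lambda I$ is an arrangement of $\mathcal K$ with $\lambda\notin\operatorname{sp}T_K$. This completes the proof of Theorem 2. ∎

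### 4.3. Proof of Corollary 3

(a) Sufficiency is Theorem 1. For $d=2$, necessity follows from Theorem 2, because $\Gamma(\mathcal K)$ has at most one point and cannot fill a gap.

Now let $d$ be arbitrary, let $\mathcal K$ consist of multiples of $I$, and let $(\alpha,\beta)$ be a gap with $\alpha I,\beta I\in\mathcal K$. Take a ball $D$ with $D'=2D\Subset\Omega$, and let $[f]$ be the Dirichlet integral of the harmonic extension of $f$ into $D$. The trace and Poincaré inequalities give fact 2 with some $\tau=\tau_d\in(0,1)$.

Choose $\lambda\in(\alpha,\beta)$ with $t=(\lambda-\alpha)/(\beta-\lambda)<\tau^2$. After division by $\beta-\lambda$, we may take $A=I$ and $N=tI$, and fact 1 holds. The construction for $t<1$ applies unchanged.

(b) Here $\mathcal K(x_0)=\{K_-(x_0),K_+(x_0)\}$. The function
$$\lambda\mapsto\det(K_+(x_0)-\lambda I)-\det(K_-(x_0)-\lambda I)$$
is affine. It is positive at $\lambda_{\max}(K_-(x_0))$ and negative at $\lambda_{\min}(K_+(x_0))$. Its zero is the stated quotient, which therefore lies in $\Gamma(\mathcal K(x_0))$. Apply Theorem 2. ∎

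## 5. Proof of Theorem 4

For an open set $\mathcal U$ of matrices that meets $\mathcal K$, the set of $K\in X$ with $|K^{-1}(\mathcal U)|>0$ is open and dense. Using a countable base, we see that the arrangements of $\mathcal K$ form a residual set.

For $\lambda\in\Lambda(\mathcal K)\setminus\Sigma(\mathcal K)$ and $\delta>0$, let
$$X_{\lambda,\delta}=\{K\in X:\ \|(T_K-\lambda)F\|_2<\delta\|F\|_2\ \text{ for some }F\in\mathcal G\}.$$
Equivalently, $K\in X_{\lambda,\delta}$ when $\operatorname{dist}(\lambda,\operatorname{sp}T_K)<\delta$. This set is open, because $K\mapsto KF$ is continuous from $X$ to $L^2$ for each fixed $F$.

To prove density, we modify any given $K$ only on an arbitrarily small ball $B$ with $2B\Subset\Omega$. We insert a fine laminate there; compare the scalar computations in [1, 15].

Choose $S_\pm\in\mathcal K-\lambda I$ with $S_+>0>S_-$. With $\mathbf e_j$ the standard basis vectors, set
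$$E_\pm=\mathbf e_2-\frac{(S_\pm)_{12}}{(S_\pm)_{11}}\,\mathbf e_1,\qquad Y_\pm=S_\pm E_\pm .$$
Then $Y_\pm\cdot\mathbf e_1=0$, and $Y_\pm\cdot\mathbf e_2=S_\pm E_\pm\cdot E_\pm$ has sign $\pm$. So there is $\theta\in(0,1)$ such that $\overline Y=\theta Y_++(1-\theta)Y_-$ is orthogonal to both $\mathbf e_1$ and $\mathbf e_2$. In particular, $\overline Y$ is orthogonal to $\xi=\theta E_++(1-\theta)E_-\ne0$.

Let $S(s)$, $E(s)$ and $Y(s)$ be the $1$-periodic functions that take the plus values on $[0,\theta)$ and the minus values on $[\theta,1)$. Then $E(nx_1)=\nabla\psi_n$ for a Lipschitz function $\psi_n$ with $|\psi_n-\xi\cdot x|\le C/n$. Fix $\varphi\in C_c^\infty(B)$ with $\|\varphi\|_2=1$, and put $u=(it)^{-1}\varphi e^{it\psi_n}$. Then
$$\|\nabla u\|_2\ge1-\frac Ct,\qquad\big\|S(nx_1)\nabla u-\varphi e^{it\xi\cdot x}Y(nx_1)\big\|_2\le C\Big(\frac1t+\frac tn\Big).$$

The Fourier coefficients of $Y-\overline Y$ are orthogonal to $\mathbf e_1$, and the zeroth one vanishes. Apply Lemma 5(c), with directions $\pm\mathbf e_1$, to each mode. Control the tail of the series by the bound $\|\varphi\,Z(nx_1)\|_2\le C\|Z\|_{L^2(0,1)}$, valid for $1$-periodic $Z$ and $n\ge1$. For fixed $t$ this gives
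$$\big\|\Pi\big(\varphi e^{it\xi\cdot x}(Y(nx_1)-\overline Y)\big)\big\|_2\to0\qquad\text{as }n\to\infty.$$
Since $\xi\cdot\overline Y=0$, Lemma 5(c) also gives $\|\Pi(\varphi e^{it\xi\cdot x}\overline Y)\|_2\to0$ as $t\to\infty$.

Choosing first $t$ and then $n$ large, we make $\|\Pi(S(nx_1)\nabla u)\|_2/\|\nabla u\|_2$ as small as we wish. By Lemma 5(a), redefining $K$ on $B$ to be $S(nx_1)+\lambda I$ gives an element of $X_{\lambda,\delta}$. So $X_{\lambda,\delta}$ is dense.

Intersect the set of arrangements with the sets $X_{\lambda,1/k}$, for $k\in\mathbb N$ and $\lambda$ in a countable dense subset of $\Lambda(\mathcal K)\setminus\Sigma(\mathcal K)$. The intersection is residual. By Theorem 1 and the closedness of the spectrum, each of its elements satisfies (F).

If $\Lambda(\mathcal K)$ is a nondegenerate interval, the spectrum has no isolated points and is therefore entirely essential. If it is a single point, Theorem 1 gives the same conclusion. ∎
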